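\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{innerasp}{Assumption}
\newenvironment{asp}[1]{\renewcommand\theinnerasp{#1}\innerasp}{\endinnerasp}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Mphi}{\mathcal M^\phi}

\begin{document}
\title[Critical superprocesses without intrinsic ultracontractivity]
{Limit theorems for critical superprocesses without intrinsic ultracontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
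We prove Kolmogorov's estimate of the survival probability and Yaglom's exponential law for critical superprocesses, with local or non-local branching, whose spine is merely ergodic. No rate of mixing is assumed, and the variance needs to be finite only on average. The remaining hypothesis, that the process started from its invariant mean measure can die out, is necessary for that initial state. For a Harris ergodic spine we then give a necessary and sufficient condition for a Yaglom limit, with no moment hypothesis. An example shows that a rate of mixing is needed when the variance is infinite.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $(Z_n)$ be a critical Galton--Watson process with offspring variance $\sigma^2\in(0,\infty)$. The theorems of Kolmogorov and Yaglom, in the form proved in \cite{KNS}, state that
\begin{equation}\label{eq:GW}
nP(Z_n>0)\xrightarrow[n\to\infty]{}\frac2{\sigma^2},\qquad
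\Big\{\frac{Z_n}n;P(\cdot\,|Z_n>0)\Big\}\xrightarrow[n\to\infty]{law}\frac{\sigma^2}2\mathbf e,
\end{equation}
where $\mathbf e$ is a standard exponential variable. Slack \cite{Sl1,Sl2} dealt with infinite variance. He showed that $P(Z_n>0)Z_n$ has a non-degenerate conditional limit exactly when the offspring generating function $f$ makes $f(1-z)-1+z$ regularly varying at $0$ with index $1+\gamma\in(1,2]$. The limit $\mathbf z^{(\gamma)}$ satisfies
\[
E[e^{-\theta\mathbf z^{(\gamma)}}]=1-(1+\theta^{-\gamma})^{-1/\gamma},\qquad\theta>0,
\]
so that $\mathbf z^{(1)}=\mathbf e$. For continuous-state branching processes see \cite{ILP}.

Evans and Perkins \cite{EP} proved \eqref{eq:GW} for superprocesses with branching mechanism $z^2$. Ren, Song and Zhang \cite{RSZ} allowed spatially dependent mechanisms. Ren, Song and Sun \cite{RSS} weakened their hypotheses by means of spine decompositions, and treated stable branching in \cite{RSS2}. For non-local branching, Horton, Kyprianou, Mart\'in-Ch\'avez, Powell and Rivero \cite{HKMPR} obtained the finite variance results, and Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM} the direct half of Slack's theorem. The papers \cite{RSZ,RSS,RSS2,HKMPR,CKM} all assume that the spine reaches equilibrium uniformly in its starting point, through intrinsic ultracontractivity or a condition of Asmussen--Hering type. This excludes, for instance, Ornstein--Uhlenbeck motion.

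Particle systems suggest that some rate of mixing is needed. For a critical Bellman--Harris process with lifetime distribution $G$, the Yaglom--Slack law requires $n(1-G(n))=o(P(Z_n>0))$, where $(Z_n)$ counts generations. With finite variance this reads $n^2(1-G(n))\to0$. See Goldstein and Hoppe \cite{GH} and Vatutin \cite{Va}, and Sagitov \cite{Sa} for more general life histories.

We show that superprocesses of finite variance need no rate at all (Theorems \ref{thm:ergodic} and \ref{thm:finite}). The reason is infinite divisibility. If extinction in one unit of time is possible, the state at that time is compound Poisson, and Jensen's inequality forces a quadratic loss in the cumulant semigroup (Lemma \ref{lem:basic}(3)). With infinite variance this loss no longer suffices, and we determine exactly what is needed (Theorem \ref{thm:main}).

Our criterion is modelled on the lifetime condition of \cite{GH,Va}. The idea behind it, to count as one generation the descent between two visits to a small set, comes from the regeneration method for Markov chains \cite{MT,Nu}. There is no exact regeneration here, and we replace it by comparison arguments. We do not treat particle systems.

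\subsection{Main results}\label{sec:results}
Let $\xi$ be a Borel right process, possibly killed, on a Lusin space $E$, and let $\mathcal M_f$ be the space of finite measures on $E$. All functions and sets are Borel, and numbers are identified with constant functions. We consider the branching mechanism
\[
\psi(x,f)=-\beta(x)f(x)-\chi(x,f)+\Psi_0f(x),
\]
where
\[
\Psi_0f(x)=\alpha(x)f(x)^2+\int_{\mathcal M_f\setminus\{\zero\}}\big(e^{-\omega(f)}-1+\omega(f)\big)H(x,d\omega).
\]
Here $\beta$ and $\alpha\ge0$ are bounded, $\chi$ is a bounded kernel on $E$, and the kernel $H$ satisfies
\[
\sup_x\int\big(\omega(1)\wedge\omega(1)^2\big)H(x,d\omega)<\infty,\qquad
\int\omega(B\setminus\{x\})H(x,d\omega)\le\chi(x,B).
\]
Local branching is the case where $\chi=0$ and $H(x,\cdot)$ is carried by the multiples of $\delta_x$.

Let $\{X;\PP_\mu\}$ be the $(\xi,\psi)$-superprocess. By \cite[Chapter 2]{Li}, its cumulant semigroup $(V_t)$ and mean semigroup $(S_t)$ satisfy
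\begin{gather}
\PP_\mu[e^{-X_t(f)}]=e^{-\mu(V_tf)},\qquad \PP_\mu[X_t(f)]=\mu(S_tf),\label{eq:laplace}\\
V_tf+\int_0^tS_{t-s}\Psi_0V_sf\,ds=S_tf.\label{eq:mild}
\end{gather}
These formulas extend to $f:E\to[0,\infty]$ by monotone convergence. Put
\[
v_t(x):=V_t\infty(x)=-\log\PP_{\delta_x}(X_t=\zero).
\]
Criticality is understood in the following sense.

\begin{asp}{$1$}\label{a1}
There are a function $\phi:E\to(0,\infty)$ and a measure $\nu$ with $\nu(\phi)=1$, $S_t\phi=\phi$ and $\nu S_t=\nu$ for all $t\geq0$.
\end{asp}

Let $\Mphi$ be the set of measures $\mu$ with $0<\mu(\phi)<\infty$. For infinite $\mu\in\Mphi$, such as possibly $\nu$, we define $X$ as a countable sum of independent superprocesses. Then \eqref{eq:laplace} remains valid, and $\PP_\mu(X_t=\zero)=e^{-\mu(v_t)}$. Set
\[
Q_tf:=\phi^{-1}S_t(\phi f),\qquad U_tf:=\phi^{-1}V_t(\phi f),\qquad u_t:=v_t/\phi,\qquad \pi:=\phi\nu.
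\]
The Markov semigroup $(Q_t)$ is that of the \emph{spine}, and $\pi$ is an invariant probability for it. We use two notions of ergodicity, the second stronger than the first. Neither involves a rate.

\begin{asp}{$2$}\label{a2}
For every $f\in L^1(\pi)$, $t^{-1}\int_0^tQ_sf\,ds\to\pi(f)$ in $L^1(\pi)$ as $t\to\infty$.
\end{asp}

\begin{asp}{$2'$}\label{a2'}
For every $x\in E$, $d_t(x):=\sup_{0\le f\le1}|Q_tf(x)-\pi(f)|\to0$ as $t\to\infty$.
\end{asp}

We also use two extinction hypotheses, again in increasing order of strength.

\begin{asp}{$3$}\label{a3}
$\nu\{x:v_t(x)<\infty\}>0$ for some $t>0$.
\end{asp}

\begin{asp}{$3'$}\label{a3'}
$\PP_\nu(X_t=\zero)>0$, that is, $\nu(v_t)<\infty$, for some $t>0$.
\end{asp}

The averaged variance is
\[
\sigma^2:=\int_E\Big(2\alpha(x)\phi(x)^2+\int\omega(\phi)^2H(x,d\omega)\Big)\nu(dx)\le\infty.
\]
Assumption \ref{a3} implies $\sigma^2>0$. Indeed, if $\sigma^2=0$, then \eqref{eq:mild} gives $V_t(z\phi)=z\phi$ $\nu$-a.e.\ for every $z>0$. We use the convention $2/\infty=0$.

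\begin{thm}\label{thm:ergodic}
Under Assumptions \ref{a1}, \ref{a2} and \ref{a3'}, $tv_t\to2\phi/\sigma^2$ in $L^1(\nu)$. If $\mu\in\Mphi$ has a bounded density with respect to $\nu$, then
\begin{equation}\label{eq:K}
t\PP_\mu(X_t\ne\zero)\xrightarrow[t\to\infty]{}\frac{2\mu(\phi)}{\sigma^2}.
\end{equation}
If moreover $\sigma^2<\infty$, then for $f=\phi$,
\begin{equation}\label{eq:Y}
\big\{t^{-1}X_t(f);\PP_\mu(\cdot\,|X_t\ne\zero)\big\}\xrightarrow[t\to\infty]{law}\frac{\sigma^2}2\nu(f)\,\mathbf e.
\end{equation}
\end{thm}

Assumption \ref{a3'} is plainly necessary for \eqref{eq:K} with $\mu=\nu$. Under Assumption \ref{a2'} we can handle other initial states and other test functions.

\begin{thm}\label{thm:finite}
Let Assumptions \ref{a1}, \ref{a2'} and \ref{a3'} hold, and let $\sigma^2<\infty$. Call $\mu\in\Mphi$ \emph{good} if \eqref{eq:K} holds and \eqref{eq:Y} holds for every $f$ with $f/\phi$ bounded.
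\begin{enumerate}
\item The measure $\delta_x$ is good for $\nu$-almost every $x$.
\item If $\limsup_{t\to\infty}\mu(S_tv_s)\le\mu(\phi)\nu(v_s)<\infty$ for some $s>0$, then $\mu$ is good.
\item Every $\mu\in\Mphi$ is good if and only if $v_s/\phi$ is bounded for some $s>0$.
\end{enumerate}
\end{thm}

To state the general criterion we need a class of reference sets. Write $\pi_C:=\pi(\cdot\,|C)$.

\begin{defi}\label{def:regular}
A set $C$ with $\pi(C)>0$ is \emph{regular with step $h>0$} if:
\begin{itemize}
\item[(R1)] uniformly on $C$, $d_t\to0$ as $t\to\infty$, and $U_tz/z\to1$ as $z\downarrow0$ for each fixed $t$;
\item[(R2)] for some $\epsilon>0$, $U_hf\ge\epsilon\pi_C(f)$ on $C$ whenever $0\le f\le1$;
\item[(R3)] $u_t$ is bounded on $C$ for some $t$.
\end{itemize}
\end{defi}

Regular sets always exist under Assumptions \ref{a1}, \ref{a2'} and \ref{a3} (Lemma \ref{lem:exist}). Fix one, $C$, with step $h$. For $D\subset E$, the \emph{taboo process} $X^D$ is obtained from $X$ by erasing the mass that lies in $D$ at each of the times $h,2h,\dots$. Let $X^D_n$ be its state just after the $n$th erasure, and put
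\[
v^D_n(x):=-\log\PP_{\delta_x}(X^D_n=\zero).
\]
Let $N$ be the integral of $\phi$ against all the mass ever erased from $X^C$. We define the \emph{effective branching mechanism} $\psi_C$ and the scale $\eta_t$ by
\[
\psi_C(z):=\frac1h\Big(z\pi(C)+\log\PP_{\one_C\nu}[e^{-zN}]\Big),\qquad \int_{\eta_t}^1\frac{dz}{\psi_C(z)}=t.
\]
Finally, let $\mathcal Y$ be the set of $\mu\in\Mphi$ for which the law of $\PP_\mu(X_t\ne\zero)X_t(\phi)$ under $\PP_\mu(\cdot\,|X_t\ne\zero)$ converges weakly to a probability measure on $(0,\infty)$.

\begin{thm}\label{thm:main}
Let Assumptions \ref{a1}, \ref{a2'} and \ref{a3} hold. Then $\mathcal Y\ne\emptyset$ if and only if
\begin{itemize}
\item[(a)] $\psi_C$ is regularly varying at $0$ with index $1+\gamma$ for some $\gamma\in(0,1]$, and
\item[(b)] $\nu(\one_Cv_n^C)=o(\eta_n/n)$ as $n\to\infty$.
\end{itemize}
In that case $\delta_x\in\mathcal Y$ for $\nu$-almost every $x$, and for $\mu\in\Mphi$ the following are equivalent:
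\begin{itemize}
\item[(i)] $\mu\in\mathcal Y$;
\item[(ii)] $\PP_\mu(X_t\ne\zero)\sim\mu(\phi)\eta_t$;
\item[(iii)] $\mu(v_n^D)=o(\eta_n)$ for every $D$ with $\nu(D)>0$.
\end{itemize}
For such $\mu$, and every $f$ with $f/\phi$ bounded,
\begin{equation}\label{eq:slack}
\big\{\eta_tX_t(f);\PP_\mu(\cdot\,|X_t\ne\zero)\big\}\xrightarrow[t\to\infty]{law}\nu(f)\,\mathbf z^{(\gamma)}.
\end{equation}
If \textup{(a)} holds and \textup{(b)} fails, then \textup{(ii)} fails for every $\mu\in\Mphi$.
\end{thm}

Since $\mathcal Y$ does not depend on $C$, the pair (a), (b) holds for all regular sets or for none. We always have $\psi_C(z)/z^2\to\sigma^2/2$ as $z\downarrow0$ (Lemma \ref{lem:psi}). So for $\sigma^2<\infty$ there is a dichotomy. If $\nu(\one_Cv_n^C)=o(n^{-2})$, then \eqref{eq:K} holds from almost every point. Otherwise it holds from no initial state.

The next result gives conditions that involve only the spine. Let $\tau$ be the first $n\ge1$ such that the spine is in $C$ at time $nh$.

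\begin{cro}\label{cor}
Let Assumptions \ref{a1} and \ref{a2'} hold, and let $v_s/\phi$ be bounded for some $s$.
\begin{enumerate}
\item If \textup{(a)} holds and the spine started from $\pi_C$ satisfies $P(\tau>n)=o(\eta_n)$, then \textup{(b)} holds.
\item Suppose that $\sup_xd_t(x)\to0$. Then $\mathcal Y=\Mphi$ if \textup{(a)} holds, and $\mathcal Y=\emptyset$ otherwise. If in addition $\sup_x\phi(x)^{-1}\Psi_0(z\phi)(x)=o(z)$, then $\psi_C(z)\sim\nu(\Psi_0(z\phi))$ as $z\downarrow0$.
\end{enumerate}
\end{cro}

The example in Subsection \ref{sec:example} shows three things. The exponent in Corollary \ref{cor}(1) cannot be improved. In Theorem \ref{thm:finite}, Assumption \ref{a3'} cannot be replaced by finiteness of $v_t$ at every point. The null set in Theorem \ref{thm:finite}(1) can be non-empty.

We now compare our hypotheses with the earlier ones. In \cite{RSS} the branching is local, $\nu=\phi^*m$, $\sigma^2=\langle A\phi,\phi\phi^*\rangle_m$, and Assumption \ref{a3'} is in force. The spine there has strictly positive transition densities, so Assumption \ref{a2'} follows from Doob's theorem \cite{KS}. Theorem \ref{thm:finite} thus removes intrinsic ultracontractivity from \cite[Theorems 1.10 and 1.11]{RSS}, and replaces boundedness of $A\phi$ by $\sigma^2<\infty$. Intrinsic ultracontractivity makes $v_s/\phi$ bounded for large $s$, so those theorems are contained in part (3).

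The papers \cite{HKMPR,CKM} assume almost sure extinction from each point. We use instead Assumption \ref{a3'} and, to cover all initial states, boundedness of $v_s/\phi$. Both are necessary for the conclusions stated there. With extinction understood in this way:
\begin{itemize}
\item Theorem \ref{thm:finite} dispenses with the uniform exponential mixing, the uniform second moments and the coercivity condition (H4) of \cite{HKMPR};
\item Corollary \ref{cor}(2) contains the superprocess theorems of \cite{CKM} and adds their converse, since the moment condition (H5) of \cite{CKM} implies $\sup_x\phi(x)^{-1}\Psi_0(z\phi)(x)=o(z)$.
\end{itemize}

\section{The cumulant semigroup}
\subsection{Basic inequalities}
Only Assumption \ref{a1} is used in this subsection. Let $\lambda$ be a finite measure. By \eqref{eq:laplace},
\begin{equation}\label{eq:small}
\lambda(U_tf)=\lim_{r\downarrow0}r^{-1}\PP_{r\phi^{-1}\lambda}\big[1-e^{-X_t(\phi f)}\big],\qquad
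\lambda(Q_tf)=r^{-1}\PP_{r\phi^{-1}\lambda}[X_t(\phi f)].
\end{equation}
For bounded $f\ge0$ put $J_tf:=Q_tf-U_tf$. We write $\|\cdot\|_1$ for the norm of $L^1(\pi)$, and use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{lem}\label{lem:basic}
Let $f,g:E\to[0,\infty]$ and $\theta\ge1$.
\begin{enumerate}
\item The map $U_t$ is increasing, concave and subadditive, and $U_tf\le Q_tf$. Consequently $U_t(\theta f)\le\theta U_tf$ and $U_t(f+g)\le U_tf+Q_tg$, and both $u_t$ and $U_tz$ decrease in $t$. For bounded $f$ and $g$,
\begin{equation}\label{eq:contract}
(U_tf-U_tg)^+\le Q_t(f-g)^+,\qquad\|U_tf-U_tg\|_1\le\|f-g\|_1.
\end{equation}
\item On bounded functions $J_t$ is increasing and $J_t(\theta f)\le\theta^2J_tf$. Also $J_tz/z\downarrow0$ pointwise as $z\downarrow0$.
\item We have
\[
\frac1{\lambda(U_tf)}\ge\frac1{\lambda(Q_tf)}+\frac1{2\lambda(u_t)}.
\]
\item If $f$ is bounded and $M>0$, then
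\[
\lambda(U_tg)\le e^M\big[\lambda(U_t(f+g))-\lambda(U_tf)\big]+M^{-1}\lambda(Q_tf).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:small}, the inequalities in (1) and (2) follow from the corresponding ones for $1-e^{-y}$ and $e^{-y}-1+y$. The limit in (2) says that the derivative of the cumulant at $0$ is the mean. Part (4) follows in the same way from
\[
1-e^{-y'}\le e^M(e^{-y}-e^{-y-y'})+y/M,\qquad y,y'\ge0.
\]
For (3), put $p=\lambda(u_t)$ and $m=\lambda(Q_tf)$. We may suppose that $0<p<\infty$. The measure $r^{-1}\PP_{r\phi^{-1}\lambda}$ gives mass at most $p$ to $\{X_t\ne\zero\}$. Jensen's inequality on this event, together with $1-e^{-y}\le2y/(2+y)$, gives
\[
\lambda(U_tf)\le p(1-e^{-m/p})\le\Big(\frac1m+\frac1{2p}\Big)^{-1}.\qedhere
\]
\end{proof}

Let $a:=\alpha\phi+(2\phi)^{-1}\int\omega(\phi)^2H(\cdot,d\omega)$, so that $\pi(a)=\sigma^2/2$. For bounded $f$, \eqref{eq:mild} reads
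\begin{equation}\label{eq:J}
J_tf=\int_0^tQ_{t-s}\big[\phi^{-1}\Psi_0(\phi U_sf)\big]ds,\qquad
\pi(J_tf)=\int_0^t\nu\big(\Psi_0(\phi U_sf)\big)ds.
\end{equation}

\begin{lem}\label{lem:second}
Suppose that $0\le f_z\le z$ and that $f_z/z\to1$ pointwise as $z\downarrow0$. Then $z^{-2}J_tf_z$ is bounded above by $\int_0^tQ_sa\,ds$ and converges to it pointwise. Moreover $z^{-2}\pi(J_tf_z)\to t\sigma^2/2$.
\end{lem}

\begin{proof}
We have $Q_sf_z-J_sz\le U_sf_z\le z$, so $U_sf_z/z\to1$ pointwise. In \eqref{eq:J}, the inequality $e^{-y}-1+y\le y^2/2$ gives the upper bounds, and Fatou's lemma gives the matching lower bounds.
\end{proof}

\subsection{Regular sets and the taboo process}\label{sec:taboo}
Now let Assumptions \ref{a1}, \ref{a2'} and \ref{a3} hold. Write $Q=Q_1$, $U=U_1$ and $J=J_1$, and define the sub-Markov kernel
\[
\widetilde Qf(x):=\PP_{\delta_x/\phi(x)}\big[X_1(\phi f)e^{-X_1(\phi)}\big].
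\]
The measures $\widetilde Q(x,\cdot)$ and $Q(x,\cdot)$ have the same null sets. Since $1-e^{-y}\ge ye^{-y}$, we have $Uf\ge\widetilde Qf$ for $0\le f\le1$. By iteration,
\begin{equation}\label{eq:tilde}
U_kf\ge\widetilde Q^kf,\qquad 0\le f\le1,\ k\in\mathbb N.
\end{equation}

\begin{lem}\label{lem:exist}
There is a regular set.
\end{lem}

\begin{proof}
Both $d_t$ and $U_tz$ are monotone in $t$. So Egorov's theorem and Assumption \ref{a3} give a set $B$ with $\pi(B)>0$ that satisfies (R1) and (R3). Whenever $\pi(B')>0$, Assumption \ref{a2'} gives $\sum_k\widetilde Q^k(x,B')>0$ for all $x$. Under this irreducibility condition, Orey's theorem \cite[Theorem 5.2.1]{MT} provides $C\subset B$ with $\pi(C)>0$, an integer $h$ and $\epsilon>0$ such that $\widetilde Q^h(x,\cdot)\ge\epsilon\pi_C$ for $x\in C$. Now (R2) follows from \eqref{eq:tilde}.
\end{proof}

Whenever the regular set $C$ is used below, we change the unit of time so that $h=1$. Define
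\[
Tf:=U(\one_{C^c}f),\qquad Rf:=Q(\one_{C^c}f),\qquad Kf:=\sum_{j\ge0}R^jQ(\one_Cf),\qquad g_n:=T^n\infty.
\]
Then $g_n=v_n^C/\phi\le u_n$, and $g_n$ decreases in $n$. Also $R^n1(x)=P_x(\tau>n)$, and $K$ is the kernel of the first return to $C$. By Assumption \ref{a2'}, $Q$ is positive Harris recurrent. We shall use the following standard consequences \cite[Chapter 10]{MT}, the last of which is Kac's formula:
\begin{equation}\label{eq:kac}
R^n1\to0\text{ pointwise},\qquad K1=1,\qquad\pi_CK=\pi_C,\qquad\sum_{j\ge0}\pi_CR^j=\frac\pi{\pi(C)}.
\end{equation}

Formula \eqref{eq:small} holds for $X^C_k$, with $T^k$ and $R^k$ in place of $U_t$ and $Q_t$. Hence so do the inequalities $T^k(f+g)\le T^kf+R^kg$ and Lemma \ref{lem:basic}(3), the latter with $g_k$ in place of $u_t$. Relations \eqref{eq:kac} and the next lemma use only $\pi(C)>0$, so they apply to any $D$ with $\pi(D)>0$.

\begin{lem}\label{lem:taboo}
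For integers $k,m,n\ge1$ and any finite measure $\lambda$,
\begin{gather}
u_{n+m}\le g_m+Ku_n,\label{eq:first}\\
\lambda(g_{2nk})\le\frac2{n^2}\sum_{i=n}^{2n-1}\lambda R^{ik}(u_k).\label{eq:harmonic}
\end{gather}
\end{lem}

\begin{proof}
Since $Uf\le Tf+Q(\one_Cf)$, induction on $m$ gives
\[
u_{n+m}\le T^mu_n+\sum_{j<m}R^jQ(\one_Cu_{n+m-1-j}).
\]
This implies \eqref{eq:first}, because $u_t$ decreases in $t$.

Put $x_i=\lambda R^{ik}(g_{(2n-i)k})$ and $B_i=\lambda R^{ik}(u_k)$. Lemma \ref{lem:basic}(3), applied to $T^k$ and the measure $\lambda R^{ik}$, gives $1/x_i\ge1/x_{i+1}+1/(2B_i)$ for $0\le i<2n$. Summing over $i$ and using the Cauchy--Schwarz inequality, we get
\[
\frac1{x_0}\ge\sum_{i=n}^{2n-1}\frac1{2B_i}\ge\frac{n^2}{2\sum_{i=n}^{2n-1}B_i}.\qedhere
\]
\end{proof}

\section{Superprocesses with an ergodic spine}
This section proves Theorem \ref{thm:ergodic}, under Assumptions \ref{a1}, \ref{a2} and \ref{a3'}. Regular sets play no part in it.

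\begin{lem}\label{lem:avg0}
Let $c\in(0,\infty)$ satisfy $c\le\sigma^2/2$, and put $y_t(z)=z/(1+ctz)$. As $z\downarrow0$,
\[
\sup_{t\ge0}\pi\big((U_tz-y_t(z))^+\big)=o(z).
\]
If $c=\sigma^2/2$, then $\sup_{t\ge0}\|U_tz-y_t(z)\|_1=o(z)$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and let $a_r=r^{-1}\int_0^rQ_sa\,ds$. Apply Assumption \ref{a2} to $a$, or to a truncation of $a$ if $\sigma^2=\infty$. This gives $r$ with $\pi((c-a_r)^+)<\delta$.

By Lemma \ref{lem:second}, $(U_rz-y_r(z))/(rz^2)$ lies between $-a_r$ and $c$, and tends to $c-a_r$ as $z\downarrow0$. For all small $z$ we therefore have
\[
\pi\big((U_rz-y_r(z))^+\big)\le\delta rz^2\le\frac{2\delta}c\big(z-y_r(z)\big).
\]
Apply this at the points $y_{jr}(z)$, $0\le j<k$, and telescope by means of \eqref{eq:contract}. We obtain
\[
\pi\big((U_{kr}z-y_{kr}(z))^+\big)\le2\delta z/c\qquad\text{for all }k.
\]
For $kr\le t<(k+1)r$ we have $\|U_tz-U_{kr}z\|_1\le\pi(J_rz)=o(z)$ and $|y_t(z)-y_{kr}(z)|\le crz^2$. The first assertion follows.

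If $c=\sigma^2/2$, we can choose $r$ with $\|c-a_r\|_1<\delta$. The same argument then applies with absolute values in place of positive parts.
\end{proof}

\begin{lem}\label{lem:UI}
If $\pi(u_s)<\infty$, the family $(tu_t)_{t\ge2s}$ is uniformly integrable under $\pi$.
\end{lem}

\begin{proof}
Put $w_n=u_{ns}$ and $b_n=\pi(w_n)$. Lemma \ref{lem:basic}(3) with $\lambda=\pi$ gives $1/b_{n+1}\ge1/b_n+1/(2b_1)$, so $b_n\le2b_1/n$. The same inequality with $\lambda=\delta_x$ gives, almost everywhere,
\[
Q_sw_j-w_{j+1}\ge\frac{w_{j+1}Q_sw_j}{2u_s}\ge\frac{w_{j+1}^2}{2u_s}.
\]
Integrate against $\pi$ and sum over $n\le j<2n$. Since $w_j$ decreases, $n\pi(w_{2n}^2/u_s)\le2b_n\le4b_1/n$. By the Cauchy--Schwarz inequality,
\[
\pi(\one_B\,nw_{2n})\le\big(4b_1\pi(\one_Bu_s)\big)^{1/2}\qquad\text{for every }B\subset E.
\]
So $(nw_{2n})$ is uniformly integrable. Finally, $tu_t\le4s\,nw_{2n}$ for $2ns\le t<2(n+1)s$.
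\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Take $c$ as in Lemma \ref{lem:avg0}. For $L,M>0$,
\[
u_{(L+1)t}\le U_{Lt}(M/t)+Q_{Lt}(u_t-M/t)^+,\qquad y_{Lt}(M/t)\le\frac1{cLt}.
\]
Lemma \ref{lem:avg0} therefore yields
\[
\limsup_{t\to\infty}\pi\Big(\big(tu_{(L+1)t}-\tfrac1{cL}\big)^+\Big)\le\limsup_{t\to\infty}\pi\big((tu_t-M)^+\big).
\]
By Lemma \ref{lem:UI} the right side tends to $0$ as $M\to\infty$, so the left side is $0$. Since $L$ is arbitrary, $\pi((tu_t-1/c)^+)\to0$. If $\sigma^2=\infty$, letting $c\to\infty$ gives $\|tu_t\|_1\to0$.

If $\sigma^2<\infty$, take $c=\sigma^2/2$. For each $\theta>0$, Lemma \ref{lem:avg0} gives
\[
tu_t\ge tU_t(\theta/t)\longrightarrow\frac\theta{1+c\theta}\quad\text{in }L^1(\pi).
\]
Letting $\theta\to\infty$ shows that $tu_t\to1/c$ in $L^1(\pi)$.

For $\mu$ with a bounded density, \eqref{eq:K} follows at once. When $\sigma^2<\infty$ we also get
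\[
\PP_\mu\big[1-e^{-\theta X_t(\phi)/t}\,\big|\,X_t\ne\zero\big]=\frac{1-e^{-\mu(\phi U_t(\theta/t))}}{1-e^{-\mu(\phi u_t)}}\longrightarrow\frac{c\theta}{1+c\theta},
\]
which is \eqref{eq:Y} for $f=\phi$.
\end{proof}

\section{The effective branching mechanism}
From here on, Assumptions \ref{a1}, \ref{a2'} and \ref{a3} hold, and $C$ is a regular set with step $1$.

\subsection{Properties of the effective mechanism}
Define $W_z^{(0)}=z\one_C$ and $W_z^{(k+1)}=z\one_C+\one_{C^c}UW_z^{(k)}$. These functions increase to a limit $W_z\le z$, which satisfies
\[
W_z=z\one_C+\one_{C^c}UW_z.
\]
The Markov property and \eqref{eq:laplace} give $\PP_\mu[e^{-zN}]=\exp\{-\mu(\phi UW_z)\}$. Hence
\begin{equation}\label{eq:psi}
\psi_C(z)=\pi\big(\one_C(z-UW_z)\big)=\|W_z-UW_z\|_1=\pi(JW_z).
\end{equation}

\begin{lem}\label{lem:psi}
As $z\downarrow0$, we have $W_z/z\uparrow1$ pointwise, $\psi_C(z)/z\to0$ and $\psi_C(z)/z^2\to\sigma^2/2$. Moreover,
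\begin{equation}\label{eq:scaling}
0<\theta\psi_C(z)\le\psi_C(\theta z)\le\theta^2\psi_C(z),\qquad z>0,\ \theta\ge1.
\end{equation}
\end{lem}

\begin{proof}
Induction on $k$ gives $W^{(k)}_{\theta z}\le\theta W^{(k)}_z$, so $W_z/z$ is monotone in $z$. Since $0\le Qf-Uf\le Jz$ for $0\le f\le z$, induction also gives $W_z^{(k)}/z\to1-\one_{C^c}R^k1$ as $z\downarrow0$. Thus $W_z/z\uparrow1$ by \eqref{eq:kac}.

The two limits for $\psi_C$ follow from $\psi_C(z)\le\pi(Jz)$ and from Lemma \ref{lem:second}. In view of \eqref{eq:psi}, the inequalities $UW_{\theta z}\le\theta UW_z$ and $JW_{\theta z}\le\theta^2JW_z$ give the two bounds in \eqref{eq:scaling}. Positivity follows from these bounds and $\sigma^2>0$.
\end{proof}

In particular $\psi_C$ is locally Lipschitz, and $\eta_t$ is well defined. From now on $y_t(z)$ denotes the solution of $y'=-\psi_C(y)$ with $y_0=z$. Thus $\eta_t=y_t(1)$.

\subsection{An averaging principle}
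The next proposition needs neither regular variation nor condition (b).

\begin{prop}\label{prop:avg}
For every probability measure $\lambda$ on $E$,
\begin{equation}\label{eq:avg}
\sup_{t\ge0}|\lambda(U_tz)-y_t(z)|=o(z)\qquad\text{as }z\downarrow0.
\end{equation}
\end{prop}

\begin{proof}
Write $f_t=U_tz$ and $b_t=\pi(f_t)$. All the terms $o(z)$ below are uniform in the time variables.

\emph{Step 1. The function $f_t$ is nearly constant.}
For $t\ge m$ we have $f_t=Q_mf_{t-m}-J_mf_{t-m}$. Hence
\[
|f_t(x)-b_t|\le zd_m(x)+J_mz(x)+\pi(J_mz).
\]
This also holds for $t<m$, because then $z-J_mz\le f_t\le z$. Taking the infimum over $m\in\mathbb N$, we get $|f_t-b_t|\le z\rho_z$ for a function $\rho_z\le1$ that does not depend on $t$. As $z\downarrow0$, $\rho_z\to0$ pointwise, and by (R1) uniformly on $C$. So it remains to prove that $\sup_t|b_t-y_t(z)|=o(z)$.

\emph{Step 2. For integers $n,L\ge0$,}
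\begin{equation}\label{eq:sandwich}
L\psi_C\big((b_{n+L}-z\sup\nolimits_C\rho_z)^+\big)-o(z)\le b_n-b_{n+L}\le L\psi_C(b_n)+o(z).
\end{equation}
For the upper bound take $y=b_n$. Step 1 and Lemma \ref{lem:psi} give $\|f_n-W_y\|_1=o(z)$. By \eqref{eq:contract} and \eqref{eq:psi},
\[
b_n-b_{n+L}\le2\|f_n-W_y\|_1+\|W_y-U_LW_y\|_1\le o(z)+L\psi_C(y).
\]
For the lower bound take $y=(b_{n+L}-z\sup_C\rho_z)^+$ and put $\Delta_j=(W_y-f_j)^+$. For $j\le n+L$, the function $\Delta_j$ vanishes on $C$. Off $C$ we have $W_y=UW_y$. So for $n\le j<n+L$,
\[
\Delta_{j+1}\le UW_y-U(W_y\wedge f_j)\le Q\Delta_j-JW_y+Jf_j.
\]
Integration gives $\pi(\Delta_{j+1})\le\pi(\Delta_j)-\psi_C(y)+b_j-b_{j+1}$. Summing over $j$ and using $\pi(\Delta_n)\le z\pi(\rho_z)$ proves the lower bound.

\emph{Step 3. Rescaling.}
Let $L_z=z/\psi_C(z)$, which tends to $\infty$, and let $\psi^z(y)=\psi_C(zy)/\psi_C(z)$ for $y\in[0,1]$. By \eqref{eq:scaling}, $\psi^z$ is $2$-Lipschitz and $y^2\le\psi^z(y)\le y$. Every sequence $z\downarrow0$ thus has a subsequence along which $\psi^z\to\tilde\psi$ uniformly and, by Helly's theorem, $b_{sL_z}/z\to\tilde b(s)$ for all $s\geq0$.

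Rounding a time to an integer changes $b$ by at most $\pi(Jz)=o(z)$. So \eqref{eq:sandwich} gives
\[
(s'-s)\tilde\psi(\tilde b(s'))\le\tilde b(s)-\tilde b(s')\le(s'-s)\tilde\psi(\tilde b(s)),\qquad s<s'.
\]
Hence $\tilde b'=-\tilde\psi(\tilde b)$ and $\tilde b(0)=1$. The function $s\mapsto y_{sL_z}(z)/z$ solves the same problem with $\psi^z$ in place of $\tilde\psi$, so it also converges to $\tilde b$. All these functions decrease, and $\tilde b$ is continuous with $\tilde b(s)\le1/(1+s)$. Both convergences are therefore uniform on $[0,\infty)$.
\end{proof}

\begin{lem}\label{lem:general}
Let $\lambda$ be a probability measure.
\begin{enumerate}
\item For each $z>0$, $\lambda(U_tz)\to0$ as $t\to\infty$.
\item For bounded $f\ge0$, $\lambda(U_t(zf))=y_t(z\pi(f))+o(z)$ as $z\downarrow0$ and $t\to\infty$ jointly.
\end{enumerate}
\end{lem}

\begin{proof}
For $z'<z$ we have $U_tz\le(z/z')U_tz'$. Also $\limsup_t\lambda(U_tz')=o(z')$, by \eqref{eq:avg} and $y_t(z')\to0$. This proves (1).

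For (2) we may assume that $f\le1$. By \eqref{eq:contract}, for $t\ge m$,
\[
|\lambda(U_t(zf))-\lambda(U_t(z\pi(f)))|\le\lambda Q_{t-m}|U_m(zf)-U_m(z\pi(f))|\le z\,\lambda Q_{t-m}(d_m+J_mz/z).
\]
Since $\lambda Q_{t-m}\to\pi$ in total variation, the right side divided by $z$ tends to $\pi(d_m)$. Let $m\to\infty$ and apply \eqref{eq:avg}.
\end{proof}

\section{The asymptotic behavior of critical superprocesses}
To $\mu\in\Mphi$ we associate the probability measure $\lambda=\phi\mu/\mu(\phi)$. Statement (ii) of Theorem \ref{thm:main} then reads $\lambda(u_t)\sim\eta_t$. Condition (b) reads
\[
\ell_n:=\pi_C(g_n)=o(\eta_n/n).
\]

\subsection{Kolmogorov type result}
Condition (a) is assumed throughout this subsection. By Karamata's theorem, $\int_z^1dy/\psi_C(y)\sim z/(\gamma\psi_C(z))$ as $z\downarrow0$. Hence $\eta$ is regularly varying with index $-1/\gamma$, and
\begin{equation}\label{eq:RV}
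\frac{t\psi_C(\eta_t)}{\eta_t}\to\frac1\gamma,\qquad\frac{y_t(\theta\eta_t)}{\eta_t}\to(1+\theta^{-\gamma})^{-1/\gamma}\quad(\theta>0).
\end{equation}
Since $u_t\ge U_t(\theta\eta_t)$ for every $\theta$, \eqref{eq:avg} gives
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\lambda(u_t)/\eta_t\ge1\qquad\text{for every probability measure }\lambda.
\end{equation}

\begin{prop}\label{prop:suff}
If $\ell_n=o(\eta_n/n)$, then $u_t(x)\sim\eta_t$ for $\pi$-almost every $x$.
\end{prop}

\begin{proof}
Put $b_n=\pi_C(u_n)$. This sequence decreases and is eventually finite, by (R3). Fix $\delta\in(0,1/3)$ and write $n'=\lceil(1+3\delta)n\rceil$.

\emph{Step 1. For large $n$ there are functions $G_n\ge0$ with}
\begin{equation}\label{eq:G}
u_{n'}\le b_n+G_n,\qquad TG_n\le G_n,\qquad\pi_C(G_n)=o(\eta_n/n).
\end{equation}
By (R2), $K(x,\cdot)\ge\epsilon\pi_C$ for $x\in C$. So $K':=K-\epsilon\pi_C$ is a non-negative kernel on $C$. By \eqref{eq:kac}, $K'1=1-\epsilon$ and $\pi_CK'=(1-\epsilon)\pi_C$.

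Let $k=\lfloor n^{1/4}\rfloor$ and $m_j=\lfloor\delta n/(2j^2)\rfloor$ for $1\le j\le k$. Put $n_j=n+m_{j+1}+\dots+m_k$, so that $n_k=n$ and $n_0\le(1+\delta)n$. By \eqref{eq:first},
\[
u_{n_{j-1}}\le g_{m_j}+\epsilon b_n+K'u_{n_j}\qquad\text{on }C.
\]
Iterating, we find that on $C$
\[
u_{n_0}\le b_n+e_n,\qquad\text{where } e_n:=\sum_{j=1}^k(K')^{j-1}g_{m_j}+(K')^ku_n.
\]
We have $\min_jm_j\to\infty$. Potter's bounds give $\eta_{m_j}/m_j\le cj^p\eta_n/n$, with $c$ and $p$ independent of $j$ and of large $n$. Therefore
\[
\pi_C(e_n)=\sum_{j=1}^k(1-\epsilon)^{j-1}\ell_{m_j}+(1-\epsilon)^kb_n=o(\eta_n/n).
\]
Set $G_n=g_{\lceil\delta n\rceil}+Ke_n$. One more application of \eqref{eq:first} gives the first claim in \eqref{eq:G}. The second follows from $Tg_m\le g_m$ and $RK\le K$, and the third from $\pi_CK=\pi_C$.

\emph{Step 2. We have $\limsup b_n/\eta_n\le1$.}
By \eqref{eq:G}, $UG_n\le G_n+Q(\one_CG_n)$. By induction,
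\[
U_LG_n\le G_n+\sum_{j=1}^LQ^j(\one_CG_n).
\]
Since $\pi_C\le\pi/\pi(C)$ and $\pi$ is invariant, $\pi_C(U_LG_n)\le(L+1)\pi_C(G_n)$. As $n'\le2n$, subadditivity gives
\begin{equation}\label{eq:restart}
b_{2n+L}\le\pi_C(U_Lb_n)+(L+1)\pi_C(G_n).
\end{equation}
Let $n\to\infty$ and then $L\to\infty$. Lemma \ref{lem:general}(1) shows that $b_n\to0$.

Now take $L=Mn$ in \eqref{eq:restart}, with $M\in\mathbb N$ fixed. By \eqref{eq:avg} and $y_L(b_n)\le y_L(1)=\eta_L$,
\[
b_{(M+2)n}\le\eta_{Mn}+o(b_n+\eta_n).
\]
For $M=1$ this says that $r_n=b_n/\eta_n$ satisfies $r_{3n}\le c+o(1)r_n$. So $r_n$ is bounded along the powers of $3$, and hence bounded, because $b_n$ decreases and $\eta$ is regularly varying. The same display now gives $\limsup r_n\le(1+2/M)^{1/\gamma}$ for every $M$.

\emph{Step 3. Almost everywhere convergence.}
Let $\widetilde Rf=\widetilde Q(\one_{C^c}f)$. By \eqref{eq:tilde} and \eqref{eq:G}, $\widetilde R^j(G_n\wedge1)\le T^jG_n\le G_n$. Let $n$ run through the large members of the sequence $\lceil(1+\delta)^i\rceil$, $i\in\mathbb N$. Along this sequence $\sum_n1/n<\infty$, so
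\[
\pi_C\widetilde R^j\Big(\sum_n\frac{G_n\wedge1}{\eta_n}\Big)<\infty\qquad\text{for every }j\ge0.
\]
The measures $\pi_C\widetilde R^j$ and $\pi_CR^j$ have the same null sets. Kac's formula thus shows that $G_n=o(\eta_n)$ along the sequence, $\pi$-almost everywhere. By \eqref{eq:G}, Step 2 and the monotonicity of $u_t$,
\[
\limsup_{t\to\infty}u_t/\eta_t\le\big((1+\delta)(1+3\delta)\big)^{1/\gamma}\qquad\pi\text{-a.e.}
\]
Let $\delta\downarrow0$ along a sequence, and use \eqref{eq:lower} with $\lambda=\delta_x$.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that $\lambda(u_t)\sim\eta_t$ for some probability measure $\lambda$. Then $\lambda(v_n^D/\phi)=o(\eta_n)$ for every $D$ with $\pi(D)>0$, and $\ell_n=o(\eta_n/n)$.
\end{prop}

\begin{proof}
Put $\hat u_n=u_n\wedge\eta_n$ and $e_n=(u_n-\eta_n)^+$.

\emph{Step 1. The excess $e_n$ is negligible.}
By \eqref{eq:lower}, $\hat u_n/\eta_n\to1$ pointwise. Assumption \ref{a2'} then gives $\lambda Q_L(\eta_n-\hat u_n)=o(\eta_n)$ uniformly in $L\ge n$. By \eqref{eq:contract} and \eqref{eq:avg}, and with the same uniformity,
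\[
\lambda(U_L\hat u_n)\ge y_L(\eta_n)-o(\eta_n)=\eta_{n+L}-o(\eta_n).
\]
On the other hand, $\lambda(U_L(\hat u_n+e_n))=\lambda(u_{n+L})=\eta_{n+L}+o(\eta_n)$. Lemma \ref{lem:basic}(4) yields $\lambda(U_Le_n)\le e^Mo(\eta_n)+\eta_n/M$ for every $M$. Hence
\begin{equation}\label{eq:excess}
\sup_{L\ge n}\lambda(U_Le_n)=o(\eta_n).
\end{equation}
We also have
\begin{equation}\label{eq:ge}
g_{n+j}\le T^ju_n\le T^je_n+\eta_nR^j1.
\end{equation}
Taking $j=n$ gives $\lambda(g_{2n})=o(\eta_n)$. This argument applies with any $D$ of positive measure in place of $C$, which proves the first assertion.

\emph{Step 2. Transfer to $C$.}
For given $n$ write $f_j=U_je_n$ and $G_j=T^je_n$. Then $G_j\le f_j\le u_n$. By (R3) there is $B\ge1$ such that $u_n\le B$ on $C$ for all large $n$. Choose $k$ with $\lambda\widetilde Q^k(C)>0$. By \eqref{eq:tilde} and (R2),
\[
\lambda(f_{j+k+1})\ge\lambda\widetilde Q^k\big(U(f_j\wedge1)\big)\ge\lambda\widetilde Q^k(C)\,\epsilon B^{-1}\pi_C(f_j).
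\]
So \eqref{eq:excess} implies $\sup_{j\ge n}\pi_C(f_j)=o(\eta_n)$. Fix $\delta\in(0,1)$ and put $y=\delta\eta_n$. We take $n$ so large that $\pi_C(f_j)\le y/4$ for all $j\ge n$.

\emph{Step 3. A balance of mass.}
For $j\ge n$ put $I_j=\one_C(2f_j-y)^+$, and define
\[
w_n=\one_C(2f_n\wedge y),\qquad w_{j+1}=\one_C(2f_{j+1}\wedge y)+\one_{C^c}Uw_j.
\]
By induction $w_j\le W_y\le y$. We claim that
\begin{equation}\label{eq:claim}
2f_j\ge w_j+I_j+\one_{C^c}G_j,\qquad j\ge n.
\end{equation}
On $C$ this is an equality, and for $j=n$ it is clear off $C$. If it holds for $j$, the concavity of $U$ gives
\begin{equation}\label{eq:gain}
2f_{j+1}-Uw_j\ge U(I_j+\one_{C^c}G_j)\ge\max\{G_{j+1},UI_j\}.
\end{equation}
This proves \eqref{eq:claim} for $j+1$.

Let $\Delta_{j+1}=w_{j+1}-Uw_j$. It vanishes off $C$, and on $C$ it equals the smaller of $2f_{j+1}-Uw_j$ and $y-Uw_j$. Note that $I_j\le2B$, and that $\pi_C(w_j)$ and $\pi_C(I_j)$ are at most $y/2$. So (R2) gives, on $C$,
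\[
y-Uw_j\ge Q(y-w_j)\ge\frac{\epsilon y}2,\qquad UI_j\ge\frac{\epsilon}{2B}\pi_C(I_j).
\]
Combining this with \eqref{eq:gain}, we get on $C$
\[
\Delta_{j+1}\ge\frac\epsilon2(G_{j+1}\wedge y),\qquad\Delta_{j+1}\ge\frac\epsilon{2B}\pi_C(I_j).
\]
Since $G_j\le G_j\wedge y+I_j$ on $C$, it follows that
\[
\pi_C(G_j)\le c\,\pi(\Delta_j+\Delta_{j+1})\quad\text{for }j>n,\qquad c:=\frac{2B}{\epsilon\pi(C)}.
\]
On the other hand, $w_j\le W_y$ and \eqref{eq:psi} give
\[
\pi(\Delta_{j+1})=\pi(w_{j+1})-\pi(w_j)+\pi(Jw_j)\le\pi(w_{j+1})-\pi(w_j)+\psi_C(y).
\]
Summing over $j$, and using \eqref{eq:scaling} and \eqref{eq:RV}, we obtain
\[
\sum_{j=n+1}^{2n}\pi_C(G_j)\le2c\big(y+(n+1)\psi_C(y)\big)\le c'\delta\eta_n,
\]
where $c'$ depends on neither $n$ nor $\delta$. By \eqref{eq:ge},
\[
n\ell_{3n}\le\sum_{j=n+1}^{2n}\ell_{n+j}\le c'\delta\eta_n+\eta_n\sum_{j>n}\pi_CR^j(1).
\]
The last sum tends to $0$ by Kac's formula, and $\delta$ is arbitrary. Since $\ell_n$ decreases, $\ell_n=o(\eta_n/n)$.
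\end{proof}

\subsection{Yaglom type result}
We no longer assume (a). The next lemma shows that it is forced by the existence of a limit law, as in Slack's converse theorem \cite{Sl2}.

\begin{lem}\label{lem:converse}
If $\mu\in\mathcal Y$, then \textup{(a)} holds and $\lambda(u_t)\sim\eta_t$.
\end{lem}

\begin{proof}
Put $b_t=\lambda(u_t)$. By Lemma \ref{lem:general}(1), $X_t(\phi)\to0$ in $\PP_\mu$-probability. If the survival probability did not tend to $0$, the conditional limit would therefore be $0$. So $b_t\to0$ and $\PP_\mu(X_t\ne\zero)\sim\mu(\phi)b_t$.

It follows that $b_tX_t(\phi)$ has a conditional limit $Z$ with values in $(0,\infty)$. Let $F(\theta)=E[1-e^{-\theta Z}]$. By \eqref{eq:laplace} and \eqref{eq:avg},
\[
F_t(\theta):=y_t(\theta b_t)/b_t\longrightarrow F(\theta).
\]
The functions $\psi_t(s):=t\psi_C(sb_t)/b_t$ satisfy \eqref{eq:scaling}, and $\int_{F_t(\theta)}^\theta ds/\psi_t(s)=1$. Taking $\theta=1$ gives
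\[
-\log F_t(1)\le\psi_t(1)\le1/F_t(1)-1,
\]
and $0<F(1)<1$. So, as $t\to\infty$, the family $(\psi_t)$ is relatively compact for locally uniform convergence on $(0,\infty)$. Every limit point $\tilde\psi$ satisfies \eqref{eq:scaling} and
\begin{equation}\label{eq:abel}
\int_{F(\theta)}^\theta\frac{ds}{\tilde\psi(s)}=1,\qquad\theta>0.
\end{equation}

We show that there is only one limit point. Let $\tilde\psi_1$ and $\tilde\psi_2$ be two of them, and let $r=\tilde\psi_1/\tilde\psi_2$. Differentiating \eqref{eq:abel} gives $r\circ F=r$. Since $F(\theta)<\theta$, the iterates of $F$ tend to $0$. So it suffices to prove that $r(0+)=1$. As $\tilde\psi_i(s)/s$ is increasing, \eqref{eq:abel} implies
\[
\frac{\tilde\psi_i(F(\theta))}{F(\theta)}\le\log\frac\theta{F(\theta)}\le\frac{\tilde\psi_i(\theta)}\theta.
\]
Thus $\tilde\psi_1(\theta)/\theta$, $\tilde\psi_2(\theta)/\theta$ and $\log(\theta/F(\theta))$ have a common limit as $\theta\downarrow0$. If it is positive, then $r(0+)=1$. If it is zero, then $F(\theta)\sim\theta$. In that case \eqref{eq:scaling} and \eqref{eq:abel} give $\tilde\psi_i(\theta)\sim\theta-F(\theta)$ for both $i$, and again $r(0+)=1$.

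Hence $\psi_t\to\tilde\psi$. For the monotone function $\kappa(z)=\psi_C(z)/z$, this means that $n\kappa(sb_n)$ has the finite positive limit $\tilde\psi(s)/s$ for every $s>0$, while $b_n\to0$. By \cite[Section VIII.8, Lemma 3]{Fe}, such convergence forces $\kappa$ to be regularly varying and the limit to be a multiple of a power. So $\tilde\psi(s)=cs^{1+\gamma}$, and $0\le\gamma\le1$ by \eqref{eq:scaling}.

Let $\theta\to\infty$ in \eqref{eq:abel}. Since $Z>0$, we get $\int_1^\infty ds/\tilde\psi(s)=1$. Therefore $\gamma>0$ and $c=1/\gamma$, so (a) holds and $t\kappa(b_t)\to1/\gamma$. Comparison with \eqref{eq:RV} gives $b_t\sim\eta_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that (a) holds and that $\mu$ satisfies (ii). Let $f\ge0$ with $f/\phi$ bounded. By Lemma \ref{lem:general}(2) and \eqref{eq:RV},
\[
\PP_\mu\big[1-e^{-\eta_tX_t(f)}\,\big|\,X_t\ne\zero\big]=\frac{1-e^{-\mu(\phi)\lambda(U_t(\eta_tf/\phi))}}{1-e^{-\mu(\phi)\lambda(u_t)}}\longrightarrow\big(1+\nu(f)^{-\gamma}\big)^{-1/\gamma},
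\]
the limit being $0$ when $\nu(f)=0$. Applying this to $\theta_1f^++\theta_2f^-$ proves \eqref{eq:slack} for signed $f$ as well. In particular $\mu\in\mathcal Y$.

If $\mu\in\mathcal Y$, then Lemma \ref{lem:converse} gives (a) and (ii). Under (a), statement (ii) implies (b) and (iii), by Proposition \ref{prop:nec}. Conversely, if (a) and (b) hold, then almost every $\delta_x$ satisfies (ii) by Proposition \ref{prop:suff}, and so belongs to $\mathcal Y$.

It remains to deduce (ii) from (iii), given (a) and (b). By Egorov's theorem there is a set $D$ with $\pi(D)>0$ on which $u_n/\eta_n\to1$ uniformly. Inequality \eqref{eq:first} for $D$ gives, with $m=\lceil\delta n\rceil$,
\[
\lambda(u_{n+m})\le\lambda(v_m^D/\phi)+\sup_Du_n=(1+o(1))\eta_n.
\]
Hence $\limsup\lambda(u_t)/\eta_t\le(1+\delta)^{1/\gamma}$ for every $\delta>0$. Together with \eqref{eq:lower}, this is (ii).
\end{proof}

\subsection{Explicit conditions}
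\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:psi}, (a) holds with $\gamma=1$ and $\eta_t\sim2/(\sigma^2t)$. Choose an integer $k$ with $\pi(u_k)<\infty$. Kac's formula gives $\sum_j\pi_CR^j(u_k)<\infty$. So \eqref{eq:harmonic} yields $\ell_{2nk}=o(n^{-2})$, and (b) holds. By Theorem \ref{thm:main}, the good measures are the members of $\mathcal Y$, and (1) follows.

In (2), the hypothesis says that $\limsup_t\lambda Q_t(u_s)\le\pi(u_s)<\infty$. Since $\lambda Q_t(u_s\wedge M)\to\pi(u_s\wedge M)$, we get
\[
\limsup_{t\to\infty}\lambda Q_t\big((u_s-M)^+\big)\le\pi\big((u_s-M)^+\big).
\]
Take an integer $k\ge s$ and a set $D$ with $\pi(D)>0$. Let $R_D$ be the kernel $R$ built from $D$. Then
\[
\lambda R_D^j(u_k)\le M\lambda R_D^j(1)+\lambda Q_j\big((u_s-M)^+\big).
\]
Letting $j\to\infty$ and then $M\to\infty$ shows that $\lambda R_D^j(u_k)\to0$. By \eqref{eq:harmonic}, $\lambda(v^D_n/\phi)=o(1/n)$, which is (iii).

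If $u_s$ is bounded, then (2) applies to every $\mu\in\Mphi$. If no $u_n$ is bounded, choose $x_n$ with $u_n(x_n)\ge2^n$, and take $\lambda=\sum_{n\ge1}2^{-n}\delta_{x_n}$. Then $\lambda(u_n)\ge1$ for all $n$, so $\mu=\phi^{-1}\lambda$ is not good. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take an integer $k\ge s$. By \eqref{eq:harmonic},
\[
\ell_{2nk}\le2n^{-1}\|u_k\|_\infty\,\pi_CR^{nk}(1),
\]
which proves (1).

If $\sup_xd_t(x)\to0$, then $\|R_D^n1\|_\infty$ decays geometrically for every $D$ with $\pi(D)>0$. So does $\|v_n^D/\phi\|_\infty$, by \eqref{eq:harmonic}. Thus under (a), both (b) and (iii) hold for all $\mu$. Theorem \ref{thm:main} now gives the first assertion of (2).

Under the additional hypothesis, \eqref{eq:J} gives $\|Jz\|_\infty=o(z)$. Induction on $j$ gives
\[
W_z\ge W_z^{(j)}\ge z\big(1-\|R^j1\|_\infty\big)-j\|Jz\|_\infty.
\]
Hence $U_rW_z/z\to1$ uniformly on $E$ and in $r\in[0,1]$. Put $\bar\psi(z)=\nu(\Psi_0(z\phi))$. By \eqref{eq:J} and \eqref{eq:psi},
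\[
\bar\psi((1-o(1))z)\le\psi_C(z)\le\bar\psi(z).
\]
Since $\bar\psi(\theta z)\le\theta^2\bar\psi(z)$ for $\theta\ge1$, we conclude that $\psi_C\sim\bar\psi$.
\end{proof}

\subsection{An example}\label{sec:example}
Let $E=\{0,1,2,\dots\}$, and fix $\rho>1$, $q\in\{0,1\}$ and $\gamma\in(0,1]$. The motion jumps from $0$ to $i\ge1$ at rate $i^{-1-\rho}$, and from $i$ to $0$ at rate $1/i$. The branching is local, with
\[
\psi(0,z)=z^{1+\gamma}+z^2,\qquad\psi(i,z)=i^{-q}z^2\quad(i\ge1).
\]
The motion is positive recurrent. So Assumptions \ref{a1} and \ref{a2'} hold with $\phi=1$ and $\nu=\pi$, where $\pi(\{i\})$ is proportional to $i^{-\rho}$ for $i\ge1$.

Put $M=1+\sum_{i\ge1}i^{q-1-\rho}$. For $t\le1$, the function $M(i\vee1)^q/t$ is a supersolution of the backward equation for $V_t$. Therefore
\begin{equation}\label{eq:exup}
v_t(i)\le M(i\vee1)^q/t,\qquad0<t<1.
\end{equation}
The set $C=\{0\}$ is regular with step $1$. By \eqref{eq:J}, \eqref{eq:psi} and dominated convergence, $\psi_C(z)/z^{1+\gamma}$ has a finite positive limit at $0$. So (a) holds, and $\eta_n$ is of order $n^{-1/\gamma}$.

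The mass that never leaves a state $i\ge1$ is not erased. It is a continuous-state branching process with mechanism $z/i+i^{-q}z^2$. Hence
\[
g_n(i)\ge\frac{i^{q-1}}{e^{n/i}-1}\ge\frac12n^{q-1},\qquad i\ge n.
\]
Since $\psi(\cdot,z)\le2z$ for $z\le1$, the Feynman--Kac formula gives $Uf\ge e^{-2}Qf$ for $0\le f\le1$. Also $Q(0,\{i\})\ge ci^{-1-\rho}$. It follows that $g_{n+1}(0)\ge c'n^{q-1-\rho}$. Thus
\begin{equation}\label{eq:exfail}
\text{condition (b) fails whenever }\rho-q\le1/\gamma.
\end{equation}

\emph{Infinite variance.} Take $q=0$ and $\gamma<1$, so that $v_t$ is bounded by \eqref{eq:exup}. Starting from $0$, the time $\tau$ exceeds by at most $1$ the start of the first sojourn at $0$ that lasts longer than $1$. That sojourn is preceded by a geometric number of shorter sojourns and of excursions from $0$. The excursion lengths are independent of their number and have tails $O(n^{-\rho})$. Hence $P_0(\tau>n)=O(n^{-\rho})$. By Corollary \ref{cor}(1) and \eqref{eq:exfail}, $\mathcal Y\ne\emptyset$ if and only if $\rho>1/\gamma$. So a rate of mixing is needed, and the exponent in the corollary is the right one.

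\emph{Finite variance.} Take $q=\gamma=1$. Then $\sigma^2<\infty$, and $v_t(i)<\infty$ for all $i$ and $t>0$. If $\rho\le2$, then \eqref{eq:K} fails for every $\mu\in\Mphi$, by \eqref{eq:exfail} and Theorem \ref{thm:main}. If $\rho>2$, then \eqref{eq:exup} gives Assumption \ref{a3'}, and every $\delta_i$ is good by Theorem \ref{thm:finite}.

In the latter case, add a state $*$ that has the branching mechanism of $0$, is never entered, and jumps to $i\geq1$ at rate $i^{-3/2}$. The hypotheses of Theorem \ref{thm:finite} still hold. But the argument leading to \eqref{eq:exfail} gives $v_{n+1}(*)\ge cn^{-1/2}$, so $\delta_*$ is not good.

\end{document}
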